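# Ergodicity and Krieger's type of nonsingular Poisson suspensions over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Necessary and sufficient conditions are found for a nonsingular Poisson suspension $T_*$ to be ergodic, and for it to be of type $III_1$. If the base $T$ is ergodic of type $III_1$, then $T_*$ is weakly mixing of stable type $III_1$, or weakly mixing of type $III_0$, or conservative but not ergodic, or totally dissipative. Each of the four cases is realized by a concrete example.

## 0. Introduction

Let $(X,\mathfrak B,\mu)$ be a standard nonatomic infinite $\sigma$-finite measure space, and let $(X^*,\mu^*)$ be the Poisson space over it. For a nonsingular invertible $T$, write $T':=d\mu\circ T/d\mu$. Danilenko, Kosloff and Roy [DaKoRo1] showed that the Poisson suspension $T_*$ is nonsingular exactly when $T$ belongs to the Polish group
$$\operatorname{Aut}_2(X,\mu):=\{T\mid \sqrt{T'}-1\in L^2(\mu)\}.$$
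The main theorem of [DaKoRo2] states that both $T$ and $T_*$ are ergodic of type $III_1$ for a dense $G_\delta$ of $T$. The same holds in the subgroup $\operatorname{Ker}\chi:=\{T\mid T'-1\in L^1(\mu),\ \int(T'-1)\,d\mu=0\}$ with its finer Polish topology. Those papers leave open a criterion for ergodicity of $T_*$, as well as a concrete example over a base of type $III$. We study the following problem:

> *For which $T$ is $T_*$ ergodic, and for which $T$ is it of type $III_1$? If $T$ is of type $III_1$, does conservativeness, or at least ergodicity, of $T_*$ force type $III_1$?*

Call a nonsingular transformation of a $\sigma$-finite measure space *escaping* if it has no invariant subset of finite positive measure. This property depends on the measure, not only on its class. Let $d\rho(t):=\frac12e^{-|t|}dt$ on $\mathbb R$, and consider two conditions:

- $(E)$: $T\times T_*$ is escaping with respect to $\mu\otimes\mu^*$.
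- $(\widetilde E)$: the Maharam extension of $T\times T_*$ is escaping with respect to $\mu\otimes\mu^*\otimes\rho$.

Clearly $(\widetilde E)$ implies $(E)$, and $(E)$ implies that $T$ is escaping.

**Theorem A (main result).** *Let $T\in\operatorname{Aut}_2(X,\mu)$ be ergodic and of type $III_1$. Then exactly one of the following holds.*

1. *$(\widetilde E)$ holds, and $T_*$ is weakly mixing of stable type $III_1$.*
2. *$(E)$ holds, $(\widetilde E)$ fails, and $T_*$ is weakly mixing of type $III_0$.*
3. *$(E)$ fails, and $T_*$ is conservative but not ergodic.*
4. *$(E)$ fails, and $T_*$ is totally dissipative.*

*Each of the four cases occurs for some $T\in\operatorname{Ker}\chi$.*

Thus the generic behaviour found in [DaKoRo2] is characterized by $(\widetilde E)$, and the second question has a negative answer in both forms. The classification follows from criteria that need no assumption on $T$. Let $\mathcal R_T$ be the equivalence relation on $X^*$ in which two configurations are equivalent if one is obtained from the other by moving finitely many particles along their $T$-orbits. It depends only on the orbits of $T$.

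**Theorem B.** *Let $T\in\operatorname{Aut}_2(X,\mu)$.*

*(i) $T_*$ is ergodic $\iff$ $T_*$ is weakly mixing $\iff$ $(E)$ holds.*

*(ii) $T_*$ is ergodic of type $III_1$ $\iff$ $T_*$ is weakly mixing of stable type $III_1$ $\iff$ $(\widetilde E)$ holds and $\mathcal R_T$ is of type $III_1$.*

*(iii) Let $T_*$ be ergodic. Then the associated flow of $\mathcal R_T$ is a factor of that of $T_*$. The two flows coincide if $(\widetilde E)$ holds or if $T_*$ is not of type $III_0$. A real $\tau$ is an eigenvalue of the associated flow of $T_*$ if and only if there is a measurable $\varphi:X\to\mathbb C$ with*
$$|\varphi|=1,\qquad \varphi\circ T=(T')^{-i\tau}\varphi,\qquad \varphi-1\in L^2(\mu).\tag{0-1}$$

For $\mu$-preserving $T$, condition $(E)$ just says that $T$ is escaping, so (i) extends the classical ergodicity criterion. Theorem B also strengthens the genericity theorems of [DaKoRo2].

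**Corollary C.** *Consider the set of $T$ such that $T$ is ergodic of type $III_1$ and every finite Cartesian power of $T_*$ is weakly mixing of stable type $III_1$. It is a dense $G_\delta$ both in $\operatorname{Aut}_2(X,\mu)$ and in $\operatorname{Ker}\chi$.*

A phase transition for conservativeness under scaling of $\mu$ was proved in [DaKoRo2, Theorem C], assuming that $T'-1\in L^1(\mu)$ and that the functions $\log(T^n)'$ are uniformly bounded. For escaping $T$, and so for every ergodic $T$, neither assumption is needed, and there is a second threshold.

**Theorem D.** *Let $T\in\operatorname{Aut}_2(X,\mu)$ be escaping. There are $0\le\kappa_e\le\kappa_d\le\infty$ such that $(X^*,(\kappa\mu)^*,T_*)$ is weakly mixing for $0<\kappa<\kappa_e$, conservative but not ergodic for $\kappa_e<\kappa<\kappa_d$, and totally dissipative for $\kappa>\kappa_d$. It can happen that $\kappa_e<\kappa_d$ with $T$ ergodic.*

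We do not identify the associated flow in case 2 of Theorem A, and we do not study the critical values in Theorem D.

After [DaKoRo2], Poisson suspensions of all Krieger types were constructed in [DaKo] and [Da], and suspensions with prescribed associated flows in [BeVa]. The closest general result is the structure theorem for nonsingular Bernoulli shifts [BeVa, Theorem A]. It covers totally dissipative bases, for which conservativeness of $T_*$ does imply weak mixing. For nonsingular Gaussian actions, sufficient conditions for ergodicity and conservative non-ergodic examples appear in [ArIsMa] and [MaVa]. For phase transitions of Bernoulli actions see [Be]. The product $T\times T_*$ was studied in the measure preserving case in [Me].

Our Proposition 3.2 adapts an argument of Björklund, Kosloff and Vaes [BjKoVa, §3], which builds on [Ko]. The use of the Hurewicz theorem, of commutativity and of the measure $\rho$ comes from there. In a Bernoulli shift a coordinate goes to infinity automatically, whereas a particle over a conservative base keeps returning. The new points are that $(E)$ and $(\widetilde E)$ supply the missing escape, that they are necessary, and that they can fail.

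The paper is organized as follows. In §1 and §2 we collect preliminaries and study $\mathcal R_T$. Theorem B(i) is proved in §3. The rest of Theorem B and the classification in Theorem A are proved in §4. Corollary C and Theorem D are the subject of §5. The examples are constructed in §6.

## 1. Escaping transformations and Maharam extensions

Let $S$ be a nonsingular invertible transformation of a standard $\sigma$-finite space $(\Omega,m)$. We refer to [Aa], [DaSi] and [Kr] for the facts recalled here. Sets and functions are considered mod 0.

The *Maharam extension* $\widetilde S(p,t):=(Sp,t+\log S'(p))$ preserves $m\otimes e^{-t}dt$, and the map $S\mapsto\widetilde S$ is weakly continuous. Let $\mathcal I(S)$ be the algebra of bounded $\widetilde S$-invariant functions. The translations in $t$ act on $\mathcal I(S)$, and this action is the *associated flow*. For ergodic $S$ on a nonatomic space, the flow is

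- trivial in type $III_1$,
- transitive with period $|\log\lambda|$ in type $III_\lambda$, $0<\lambda<1$,
- free and transitive in type $II$,
- non-transitive in type $III_0$.

The same notation and terminology apply to countable nonsingular equivalence relations. We say that $S$ is *weakly mixing* (respectively, *of stable type $III_1$*) if its product with every ergodic probability preserving transformation is ergodic (respectively, ergodic of type $III_1$).

Put $D(S):=\{\sum_{n\in\mathbb Z}(S^n)'<\infty\}$. By Hopf's criterion, $D(S)$ is contained in the dissipative part of $S$, and equals it if $m$ is finite. If $m$ is a probability and $S$ is conservative, then $\sum_{n\ge0}(S^n)'=\infty$. In that case the Hurewicz theorem says that for $f\in L^1(m)$ the averages
$$M_Nf:=\frac{\sum_{n=0}^{N-1}(S^n)'\,f\circ S^n}{\sum_{n=0}^{N-1}(S^n)'}$$
converge a.e. to the conditional expectation of $f$ given the invariant sets.

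Passing to level sets, we see that $S$ is escaping if and only if it has no nonzero invariant function in $L^1(m)$.

**Lemma 1.1.** *$D(S)$ is the union of the invariant sets of finite measure on which $S$ is totally dissipative. In particular, $D(S)$ is null if $S$ is escaping.*

*Proof.* The saturation of a wandering set $W$ has measure $\int_W\sum_{n\in\mathbb Z}(S^n)'\,dm$. A wandering set that generates $D(S)$ is a countable union of sets for which this integral is finite. Conversely, if the integral is finite then $W\subset D(S)$. ∎

**Lemma 1.2.** *Let $S$ be escaping and let $\sum_{n\ge0}(S^n)'=\infty$ a.e. Then $M_N1_C\to0$ a.e. whenever $m(C)<\infty$.*

*Proof.* Since the denominators diverge, $\limsup_NM_N1_C$ is invariant. Hence so is the set $B:=\{\limsup_N M_N1_C>\epsilon\}$. Take $C_1\subset B$ of finite measure, and put $f:=1_{C\cap B}-\epsilon1_{C_1}$. At a.e. point of $B$, one of the sums $\sum_{n<N}(S^n)'f\circ S^n$ is positive. Hopf's maximal ergodic theorem gives $\int_Bf\,dm\ge0$, so $\epsilon m(C_1)\le m(C)$. Thus $m(B)<\infty$, and therefore $m(B)=0$. ∎

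## 2. Poisson products and the relation $\mathcal R_T$

We regard $\omega\in X^*$ both as a counting measure and as a countable set, and $T_*\omega:=\omega\circ T^{-1}$. A sequence $S_k$ converges to $S$ in $\operatorname{Aut}_2(X,\mu)$ if $S_k\to S$ weakly and $\|\sqrt{S_k'}-\sqrt{S'}\|_2\to0$. The topology of $\operatorname{Ker}\chi$ is defined in the same way using $\|S_k'-S'\|_1$. We need two facts from [DaKoRo1].

- (F1) The homomorphism $S\mapsto S_*$ is continuous from $\operatorname{Aut}_2(X,\mu)$ to $\operatorname{Aut}(X^*,\mu^*)$ with the weak topology.
- (F2) If $\sum_{n\ge1}\exp(-\frac12\|\sqrt{(T^n)'}-1\|_2^2)<\infty$, then $T_*$ is totally dissipative.

Fix $T\in\operatorname{Aut}_2(X,\mu)$ and put
$$m:=\mu\otimes\mu^*,\qquad \widehat T:=T\times T_*,\qquad V:=T\times\mathrm{Id},\qquad a(x,\omega):=\omega+\delta_x.$$
The Mecke formula [LaPe, Chapter 4] states that for measurable $f\ge0$,
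$$\int\sum_{x\in\omega}f(x,\omega-\delta_x)\,d\mu^*(\omega)=\int f\,dm.\tag{2-1}$$
Hence the countable-to-one map $a$ preserves measure on every set on which it is injective. Moreover, a subset of $X^*$ is null if and only if its $a$-preimage is null. This remains true if $x$ is restricted to any set of infinite measure. Since $a\widehat T=T_*a$, it follows that $\widehat T'=(T_*)'\circ a$, that is,
$$(T_*)'(\omega+\delta_x)=T'(x)\,(T_*)'(\omega).\tag{2-2}$$

By Minkowski's inequality, $\sqrt{m(VC)}\le\sqrt{m(C)}+\|\sqrt{T'}-1\|_2$ for every $C$, and similarly for $V^{-1}$. So $V^{\pm1}$ and $T^{\pm1}$ map sets of finite measure to sets of finite measure.

The relation $\mathcal R_T$ is generated by the moves $\omega+\delta_x\mapsto\omega+\delta_{Tx}$, which locally have the form $aVa^{-1}$. It is therefore countable and nonsingular, and the Radon–Nikodym derivative of such a move is $T'(x)$. Thus a bounded function $F$ belongs to $\mathcal I(\mathcal R_T)$ if and only if
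$$F(\omega+\delta_{Tx},\,t+\log T'(x))=F(\omega+\delta_x,\,t)\quad\text{for a.e. }(x,\omega,t).\tag{2-3}$$

**Lemma 2.1.** *If $T$ is escaping, then $\mathcal R_T$ is ergodic.*

*Proof.* Let $F$ be a bounded $\mathcal R_T$-invariant function on $X^*$. The function
$$h(x):=\int|F(\omega+\delta_x)-F(\omega)|\,d\mu^*(\omega)$$
is $T$-invariant. Given $\epsilon>0$, choose $A$ of finite measure and a function $F_0$ of $\omega|_A$ with $\|F-F_0\|_2<\epsilon/3$. If $B\subset X\setminus A$ and $\mu(B)=1$, then (2-1) gives
$$\int_Bh\,d\mu\le\int|F-F_0|(\omega)\,(\omega(B)+1)\,d\mu^*(\omega)\le(\sqrt2+1)\,\epsilon/3<\epsilon.$$
Hence the invariant set $\{h>\epsilon\}$ has finite measure, so it is null. Thus $F(\omega+\delta_x)=F(\omega)$ a.e. Iterating, we get $F(\omega)=F(\omega|_{X\setminus A})$ for every $A$ of finite measure. By Kolmogorov's zero-one law, $F$ is constant. ∎

**Lemma 2.2.** *Let $T$ be escaping, and let its restriction to some invariant set $X_1$ of positive measure be ergodic of type $III_1$. Then $\mathcal R_T$ is of type $III_1$.*

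*Proof.* Let $F\in\mathcal I(\mathcal R_T)$. By (2-3), for a.e. $\omega$ the function $(x,t)\mapsto F(\omega+\delta_x,t)$ is $\widetilde T$-invariant, hence constant on $X_1\times\mathbb R$. Since $\mu(X_1)=\infty$, the function $F$ does not depend on $t$. It remains to apply Lemma 2.1. ∎

**Proposition 2.3.** *If $T_*$ is conservative, then $\mathcal I(\mathcal R_T)\subset\mathcal I(T_*)$.*

*Proof.* Let $\mathcal G:=\{S\in\operatorname{Aut}_2(X,\mu)\mid\mathcal I(\mathcal R_T)\subset\mathcal I(S_*)\}$. By (F1), this is a closed subgroup. Call $S$ *local* if it belongs to the full group $[T]$ and is the identity off a set of finite measure. For local $S$ we have $S_*\in[\mathcal R_T]$, so $S\in\mathcal G$.

If $S\in\operatorname{Aut}_2(X,\mu)$ and $S$-invariant sets $X_k$ increase to $X$, then the restrictions $S|_{X_k}$, extended by the identity, converge to $S$. Now $X$ is a countable disjoint union of invariant pieces, each of which is the saturation of a set $B$ of finite measure that is either wandering or contained in the conservative part. So it suffices to show that $T_0\in\mathcal G$, where $T_0$ equals $T$ on one such piece and the identity elsewhere.

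Suppose that $B$ lies in the conservative part. The first return map $T_B$, extended by the identity, is local. The transformation $P:=T_0T_B^{-1}$ belongs to $[T]\cap\operatorname{Aut}_2(X,\mu)$, and all its orbits are finite. Hence $X$ is an increasing union of $P$-invariant sets of finite measure, and $P$ is a limit of local transformations. Thus $T_0=PT_B\in\mathcal G$.

Suppose that $B$ is wandering. Put $\xi_j:=\sqrt{(T^j)'}\,|_B\in L^2(B)$. Then
$$\sum_{j\in\mathbb Z}\|\xi_{j+n}-\xi_j\|_2^2\le\|\sqrt{(T^n)'}-1\|_2^2.$$
If $\|\xi_p-\xi_{-q}\|_2$ were bounded away from $0$ for all large $p$ and $q$, the left side would grow at least linearly in $n$. By (F2), this contradicts conservativeness. So there are $p_k,q_k\to+\infty$ with $\|\xi_{p_k}-\xi_{-q_k}\|_2\to0$.

Let $S_k\in[T]$ permute the levels $T^jB$, $-q_k\le j<p_k$, cyclically, agreeing with $T$ except on the last level. Let it be the identity elsewhere. Then $S_k$ is local, $S_k\to T_0$ weakly, and
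$$\big\|\sqrt{S_k'}-\sqrt{T_0'}\big\|_2^2=\|\xi_{p_k}-\xi_{-q_k}\|_2^2+\sum_{j\notin[-q_k,p_k)}\|\xi_{j+1}-\xi_j\|_2^2\to0.$$
Hence $T_0\in\mathcal G$. ∎

## 3. Conservativeness and ergodicity of Poisson suspensions

**Proposition 3.1.** *If $T$ is escaping, then $T_*$ is either conservative or totally dissipative.*

*Proof.* By (2-2), $a^{-1}D(T_*)=D(\widehat T)$. The map $V$ commutes with $\widehat T$, and $V^{\pm1}$ preserve finiteness of measure. So $D(\widehat T)$ is $V$-invariant by Lemma 1.1. This means that $D(T_*)$ is $\mathcal R_T$-invariant, and Lemma 2.1 applies. ∎

The next proposition is the main step. Let $\Lambda$ be either a circle $\mathbb R/l\mathbb Z$ with the Haar probability, or $\mathbb R$ with the measure $\rho$. Let $S$ be a measure preserving invertible transformation of a standard probability space $Y$. On the product probability space $\Omega:=X^*\times\Lambda\times Y$, define
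$$\Theta(\omega,t,y):=(T_*\omega,\ t+\log(T_*)'(\omega),\ Sy).$$

**Proposition 3.2.** *Assume $(E)$ if $\Lambda$ is a circle, and $(\widetilde E)$ if $\Lambda=\mathbb R$. If $F$ is bounded and $\Theta$-invariant, then $F(\cdot,\cdot,y)$ satisfies (2-3) for a.e. $y$.*

*Proof.* On $X\times\Omega$ with the product measure, consider the two commuting transformations
$$\begin{aligned}\widehat\Theta(x,\omega,t,y)&:=(Tx,\ T_*\omega,\ t+\log\widehat T'(x,\omega),\ Sy),\\ W(x,\omega,t,y)&:=(Tx,\ \omega,\ t+\log T'(x),\ y).\end{aligned}$$
Extend $a$ by $a(x,\omega,t,y):=(\omega+\delta_x,t,y)$. By (2-2), $a\widehat\Theta=\Theta a$ and $\widehat\Theta'=\Theta'\circ a$. We have to prove that $F\circ aW=F\circ a$.

The transformation $\widehat\Theta$ is escaping. Indeed, take the indicator of an invariant set of finite positive measure and integrate it over $Y$, and also over $\Lambda$ if $\Lambda$ is a circle. The result is a nonzero integrable invariant function, which contradicts the assumption. By Lemma 1.1, $D(\widehat\Theta)=a^{-1}D(\Theta)$ is null. So $\Theta$ is conservative, and $\sum_{n\ge0}(\widehat\Theta^n)'=\infty$ a.e.

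Fix $\epsilon>0$. Choose a bounded $F_0$ with $\|F-F_0\|_1<\epsilon$ that is uniformly continuous in $t$ and depends on $\omega$ only through $\omega|_A$, where $\mu(A)<\infty$. Choose $\eta\in(0,\log2)$ such that shifting $t$ by at most $\eta$ changes $F_0$ by at most $\epsilon$. Put
$$C:=\big(A\cup T^{-1}A\cup\{|\log T'|>\eta\}\big)\times\Omega.$$
Both $C$ and $WC$ have finite measure, and outside $C$ we have
$$|F_0\circ aW-F_0\circ a|\le\epsilon,\qquad \tfrac14\le W'\le4.\tag{3-1}$$

For a typical $p\in X\times\Omega$, put
$$u_n:=(\widehat\Theta^n)'(p),\quad v_n:=(\widehat\Theta^n)'(Wp),\quad \bar u_N:=\sum_{n=0}^{N-1}u_n,\quad \bar v_N:=\sum_{n=0}^{N-1}v_n.$$
Call $n$ *good* if $\widehat\Theta^np\notin C$, or equivalently $\widehat\Theta^nWp\notin WC$. By Lemma 1.2, the good indices contribute a proportion $1-o(1)$ of both $\bar u_N$ and $\bar v_N$.

Since $W$ and $\widehat\Theta$ commute, $v_nW'(p)=u_nW'(\widehat\Theta^np)$. So (3-1) gives $v_nW'(p)/u_n\in[\frac14,4]$ for good $n$. Consequently $\bar v_NW'(p)\le(4+o(1))\bar u_N$, and
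$$\frac{u_n}{\bar u_N}\le(16+o(1))\frac{v_n}{\bar v_N}\quad\text{uniformly over good }n<N.\tag{3-2}$$

Let $f:=|F-F_0|$. For good $n$, the invariance of $F$ and (3-1) yield
$$|F(aWp)-F(ap)|\le f(\Theta^naWp)+\epsilon+f(\Theta^nap).$$
Multiply this by $u_n/\bar u_N$, sum over good $n<N$, and use (3-2). The Hurewicz theorem for $\Theta$ at the points $aWp$ and $ap$ then gives
$$|F(aWp)-F(ap)|\le16\,\bar f(aWp)+\epsilon+\bar f(ap),$$
where $\bar f$ is the conditional expectation of $f$ given the $\Theta$-invariant sets. Since $\|\bar f\|_1<\epsilon$, we have $\bar f\to0$ a.e. along $\epsilon=2^{-k}$. The maps $a$ and $aW$ are nonsingular, so $F\circ aW=F\circ a$. ∎

**Proposition 3.3.** *If $T_*$ is ergodic, then $(E)$ holds.*

*Proof.* If $C$ is $\widehat T$-invariant, then the function
$$\omega\mapsto\#\{x\in\omega\mid(x,\omega-\delta_x)\in C\}$$
is $T_*$-invariant and hence constant. By (2-1), its value is $m(C)$. So every invariant set of finite measure has integer measure.

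Suppose that $(E)$ fails, and take an invariant set $C$ of least positive measure. It is an atom of the $\sigma$-algebra of invariant sets. Since $V$ commutes with $\widehat T$, each $V^jC$ is an atom too. So any two of these sets are equal or disjoint.

Suppose they are pairwise disjoint. Since $(\mathrm{Id}\times T_*)^jC=V^{-j}C$, almost every section $\{\omega\mid(x,\omega)\in C\}$ is wandering for $T_*$. This is impossible, because an ergodic transformation of a nonatomic space is conservative.

Hence $V^jC=C$ for some $j\ge1$. Then some section $B=\{x\mid(x,\omega)\in C\}$ is a $T^j$-invariant set of finite positive measure. The set $A:=\bigcup_{i=0}^{j-1}T^iB$ is $T$-invariant and has finite positive measure. So $\omega\mapsto\omega(A)$ is a nonconstant $T_*$-invariant function, a contradiction. ∎

*Proof of Theorem B(i).* In view of Proposition 3.3, it remains to deduce weak mixing from $(E)$. Let $S$ be ergodic and probability preserving, and let $F$ be bounded and $(T_*\times S)$-invariant. Apply Proposition 3.2 with $\Lambda$ a circle, regarding $F$ as independent of $t$. It shows that $F(\cdot,y)$ is $\mathcal R_T$-invariant for a.e. $y$. Since $T$ is escaping, $F$ depends only on $y$ by Lemma 2.1. Hence $F$ is constant. ∎

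## 4. Krieger's type of Poisson suspensions

*Proof of Theorem B(ii).* Assume that $(\widetilde E)$ holds and that $\mathcal R_T$ is of type $III_1$. For $\Lambda=\mathbb R$, the map $\Theta$ is the Maharam extension of $T_*\times S$. By Proposition 3.2, a bounded $\Theta$-invariant function depends only on $y$. So $\Theta$ is ergodic whenever $S$ is. Thus $T_*$ is weakly mixing of stable type $III_1$, and in particular ergodic of type $III_1$.

Conversely, let $T_*$ be ergodic of type $III_1$. Then $\mathcal R_T$ is of type $III_1$ by Proposition 2.3. Suppose that $(\widetilde E)$ fails. If $C\subset X\times X^*\times\mathbb R$ is invariant under the Maharam extension of $\widehat T$, then the function
$$(\omega,t)\mapsto\#\{x\in\omega\mid(x,\omega-\delta_x,t)\in C\}$$
is invariant under the ergodic Maharam extension of $T_*$. So it is constant, and it equals $(m\otimes\rho)(C)$. Therefore the $\sigma$-algebra of invariant sets has an atom $C$ of finite measure.

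The translates of $C$ in the variable $t$ are also atoms. Small translates meet $C$ in positive measure, so they coincide with $C$. Hence $C=C_0\times\mathbb R$, where $C_0$ is $\widehat T$-invariant and $0<m(C_0)<\infty$. This contradicts Proposition 3.3. ∎

*Proof of Theorem B(iii).* The factor statement is Proposition 2.3. If $(\widetilde E)$ holds, then $\mathcal I(T_*)=\mathcal I(\mathcal R_T)$ by Proposition 3.2.

In general $(E)$ holds, so Proposition 3.2 for circles shows that every $F\in\mathcal I(T_*)$ which is periodic in $t$ belongs to $\mathcal I(\mathcal R_T)$. If $T_*$ is not of type $III_0$, its associated flow is transitive. The periodic functions then span a weak$^*$ dense subspace of $\mathcal I(T_*)$, and again the two algebras coincide.

Let $\tau$ be an eigenvalue, with eigenfunction $e^{i\tau t}\Phi(\omega)$, $|\Phi|=1$. This function is periodic in $t$, so (2-3) gives
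$$\Phi(\omega+\delta_{Tx})=T'(x)^{-i\tau}\,\Phi(\omega+\delta_x).$$
Therefore, for a.e. $x$, the quotient $\Phi(\omega+\delta_x)/\Phi(\omega)$ is an $\mathcal R_T$-invariant function of $\omega$. By Lemma 2.1 it is a constant $\varphi(x)$, and $\varphi\circ T=(T')^{-i\tau}\varphi$.

Choose sets $A_k\uparrow X$ of finite measure. Then
$$\Phi(\omega)=\Phi(\omega|_{X\setminus A_k})\prod_{x\in\omega\cap A_k}\varphi(x).$$
Put $b_k:=|\int\Phi(\omega|_{X\setminus A_k})\,d\mu^*|$. This number is the modulus of the conditional expectation of $\Phi$ given $\omega|_{A_k}$, so $b_k\to1$. For $l>k$, independence gives
$$b_k=b_l\exp\Big(-\int_{A_l\setminus A_k}(1-\operatorname{Re}\varphi)\,d\mu\Big).$$
Fixing $k$ with $b_k>0$ and letting $l\to\infty$, we see that $|\varphi-1|^2=2(1-\operatorname{Re}\varphi)$ is integrable.

Conversely, let $\varphi$ satisfy (0-1), and put
$$\Phi_k(\omega):=\exp\Big(-i\int_{A_k}\operatorname{Im}\varphi\,d\mu\Big)\prod_{x\in\omega\cap A_k}\varphi(x).$$
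For $l>k$ we have $\langle\Phi_l,\Phi_k\rangle=\exp(-\int_{A_l\setminus A_k}(1-\operatorname{Re}\varphi)\,d\mu)$. So $\Phi_k$ converges in $L^2(\mu^*)$ to a function $\Phi$ with $|\Phi|=1$ and $\Phi(\omega+\delta_x)=\varphi(x)\Phi(\omega)$. Then $e^{i\tau t}\Phi(\omega)\in\mathcal I(\mathcal R_T)\subset\mathcal I(T_*)$. ∎

*Proof of the classification in Theorem A.* Since $T$ is ergodic and $\mu$ is infinite, $T$ is escaping. By Lemma 2.2, $\mathcal R_T$ is of type $III_1$.

If $(\widetilde E)$ holds, Theorem B(ii) gives case 1. Suppose that $(E)$ holds and $(\widetilde E)$ fails. By Theorem B(i) and (ii), $T_*$ is weakly mixing and not of type $III_1$. Its flow thus differs from that of $\mathcal R_T$, so it is of type $III_0$ by Theorem B(iii). If $(E)$ fails, then $T_*$ is not ergodic, and Proposition 3.1 leaves cases 3 and 4. ∎

*Remark 4.1.* Suppose that $T_*$ is conservative and $\widehat T$ is totally dissipative. The latter holds, for instance, if $T$ is totally dissipative. The Maharam extension of $T_*$ is conservative by Maharam's theorem. So Lemma 1.1 and (2-2) give $(\widetilde E)$. Hence $T_*$ is weakly mixing and has the same flow as $\mathcal R_T$. This explains why cases 2 and 3 of Theorem A have no counterpart over dissipative bases.

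## 5. Scaling the intensity and generic suspensions

*Proof of Theorem D.* Let $\kappa<\kappa_1$. Keeping each particle independently with probability $\kappa/\kappa_1$ turns $(\kappa_1\mu)^*$ into $(\kappa\mu)^*$. This thinning commutes with $T_*$.

Suppose that $(E)$ fails at intensity $\kappa$, and let $C$ be an invariant set of finite positive measure. Let $\psi(x,\omega)$ be the probability that $x$ together with the thinning of $\omega$ lies in $C$. Then $\psi$ is a nonzero integrable invariant function at intensity $\kappa_1$, so $(E)$ fails there too.

Suppose that $T_*$ has a wandering set $B$ of positive measure at intensity $\kappa$. Let $\psi(\omega)$ be the probability that the thinning of $\omega$ lies in $B$. At intensity $\kappa_1$ we have $\psi\ne0$ and $\sum_n\psi\circ T_*^n\le1$, so $T_*$ is not conservative there.

Thus both ergodicity and conservativeness pass to smaller intensities. Theorem B(i) and Proposition 3.1 now give the thresholds. The last assertion of the theorem is proved in Example 6.2. ∎

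*Proof of Corollary C.* Replacing $\mu$ by $k\mu$ changes neither the two groups nor their topologies. By [DaKoRo2, Theorems A and B], there is therefore a dense $G_\delta$ in each group consisting of those ergodic $T$ of type $III_1$ for which $(X^*,(k\mu)^*,T_*)$ is ergodic of type $III_1$ for all $k\in\mathbb N$. We show that it is the set in the statement.

The $k$-th Cartesian power of $(X^*,\mu^*,T_*)$ is the Poisson suspension of $T\times\mathrm{Id}$ on $X\times\{1,\dots,k\}$. Forgetting the labels $1,\dots,k$ maps it onto $(X^*,(k\mu)^*,T_*)$. Conditionally on the image, the labels are independent and uniform, and the dynamics preserves this conditional distribution. So the Radon–Nikodym derivative upstairs is the lift of the one downstairs, and the factor map extends to the Maharam extensions. Hence type $III_1$ upstairs implies type $III_1$ downstairs.

The same reasoning applies to the products in $(\widetilde E)$. The conditional expectation of an integrable invariant function upstairs is an integrable invariant function downstairs. So $(\widetilde E)$ for $(X,k\mu,T)$ implies $(\widetilde E)$ for $T\times\mathrm{Id}$. Lemma 2.2 and Theorem B(ii) complete the proof. ∎

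## 6. Poisson suspensions over bases of type $III_1$

The first three examples are translations of an infinite-dimensional torus, and they come from one construction.

Let $\mathbb T:=\mathbb R/\mathbb Z$. Let $\theta$ take the values $\frac12,1,\frac32$ on the three consecutive thirds of $[0,1)$. At step $n\ge1$ we choose integers $J_n\ge2$ and $u_n\ge0$, and put
$$G_n:=\mathbb T\times\mathbb T^{u_n},\qquad K_n:=G_1\times\dots\times G_n,\qquad I_n:=[0,1/J_n)\subset\mathbb T.$$
Elements of $G_n$ are written $(c,h)$, and $c_n(x)$ denotes the $c$-part of the $n$-th coordinate of $x$. We also choose a function $\varphi_n$ on $(\mathbb T\setminus I_n)\times\mathbb T^{u_n}$ that is bounded away from $0$ and $\infty$ and has integral at least $1$. Starting from $f_0:=1$ on $K_0:=\{0\}$, define densities on $K_n=K_{n-1}\times G_n$ by
$$f_n(y,c,h):=\begin{cases}f_{n-1}(y)\,J_n\theta(J_nc),&c\in I_n,\\ \varphi_n(c,h),&c\notin I_n.\end{cases}$$
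Let $\nu_n$ be the probability on $G_n$ with density $J_n\theta(J_nc)1_{I_n}(c)$. Put
$$A_n:=\Big\{x\in\prod_{l\ge1}G_l\ \Big|\ c_l(x)\in I_l\text{ for all }l>n\Big\},\qquad X:=\bigcup_{n\ge0}A_n,$$
$$\mu|_{A_n}:=(f_n\cdot\mathrm{Haar})\otimes\bigotimes_{l>n}\nu_l.$$
These restrictions are consistent. The measure $\mu$ is nonatomic, $\sigma$-finite and infinite, and $\mu(A_0)=1$.

The torus $K_n$ acts on $X$ by translating the first $n$ coordinates. It leaves $A_n$ invariant and preserves $\mu$ outside $A_n$. Translation is continuous in $L^1(K_n)$, so $K_n$ embeds continuously into $\operatorname{Ker}\chi$. Put $G:=\bigcup_nK_n$.

For $\omega\in X^*$, let $\omega^{(n)}$ be the projection of $\omega|_{A_n}$ to $K_n$. It is a finite Poisson configuration with intensity $f_n$. For $g\in K_n$ we have $(g_*\omega)^{(n)}=\omega^{(n)}+g$ and
$$\log(g_*)'(\omega)=\Psi_n(\omega^{(n)}+g)-\Psi_n(\omega^{(n)}),\qquad\text{where }\Psi_n(\sigma):=\sum_{x\in\sigma}\log f_n(x).\tag{6-1}$$

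A standard device lets us replace $G$ by a single transformation.

**Lemma 6.1.** *There is $T\in\operatorname{Ker}\chi$ such that $\{T^k\mid k\ge1\}$ and $G$ have the same closure. Every such $T$ is ergodic of type $III_1$, and $T_*$ is conservative. Moreover, $T$, $T_*$, $\widehat T$ and their Maharam extensions have the same invariant sets as the corresponding actions of $G$.*

*Proof.* Fix a complete metric $d$ on $\operatorname{Ker}\chi$, and put $N_0:=1$, $g_0:=\mathrm{Id}$. Inductively, choose $\alpha_n\in G_n$ such that $g_n:=(\alpha_1,\dots,\alpha_n)$ generates a dense subgroup of $K_n$ and
$$d(g_n^k,g_{n-1}^k)<2^{-n}\quad\text{for }1\le k\le N_{n-1}.$$
Any sufficiently small $\alpha_n$ that keeps all coordinates and $1$ rationally independent will do. Then choose $N_n\ge N_{n-1}$ such that $\{g_n^k\mid1\le k\le N_n\}$ is $2^{-n}$-dense in $K_n$. The limit $T:=\lim g_n$, which is the translation by $(\alpha_n)_{n\ge1}$, satisfies $d(T^k,g_n^k)\le2^{-n}$ for $1\le k\le N_n$. So the two closures coincide.

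The claim on invariant sets follows from (F1) and the continuity of the Maharam extension. Also, some sequence of positive powers of $T_*$ tends weakly to the identity, so $T_*$ is conservative.

Let $F\in\mathcal I(T)$. By invariance under $K_n$, on $A_n\times\mathbb R$ we have
$$F(x,t)=F_n(x_{n+1},x_{n+2},\dots;\ t-\log f_n(x)).$$
On $A_0$ the variables $\theta_l:=\theta(J_lc_l(x))$ are independent with distribution $(\frac16,\frac13,\frac12)$, and $\log f_n=\mathrm{const}+\sum_{l\le n}\log\theta_l$. Apply Kolmogorov's zero-one law conditionally on $(\theta_l)_l$ and $t$. It shows that $F|_{A_0\times\mathbb R}$ depends only on these variables. This restriction is invariant under the Maharam extension of the tail relation of $(\frac16,\frac13,\frac12)^{\otimes\mathbb N}$. That relation is of type $III_1$, because $\log2/\log3$ is irrational. So $F$ is constant on $A_0\times\mathbb R$. Hence every $F_n$ is constant, and so is $F$. ∎

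In Examples 6.2, 6.4 and 6.5, $T$ is given by Lemma 6.1. For a finite configuration $\sigma$ in $K_n$, let $\sigma^-$ be the projection to $K_{n-1}$ of its points with $c_n\in I_n$. Thus $(\omega^{(n)})^-=\omega^{(n-1)}$. We write $g\in K_n$ as $(g^-,c,h)$ with $g^-\in K_{n-1}$.

**Example 6.2 ($T_*$ is conservative but not ergodic).** Take $u_n=0$ and $J_n=2$. Let $\Delta_n$ be the arc of length $\eta_n<\frac1{10}$ centered at $\frac34$. Let $\varphi_n$ be constant on $\Delta_n$, with mass $L_n$ there. Let it be constant on the rest of $[\frac12,1)$, with mass $4^{-n}/3$.

Call a configuration $\sigma$ in $K_n$ *regular* if:

- all its points have $c_n\in I_n\cup\Delta_n$;
- more than half of them have $c_n\in\Delta_n$;
- none of them has $c_n$ within $\eta_n$ of $0$ or $\frac12$.

Choose $L_n$ so large and $\eta_n$ so small that $\omega^{(n)}$ is regular with probability greater than $1-4^{-n}$. The set $Q$ of those $\omega$ for which all $\omega^{(n)}$, $n\ge1$, are regular has measure greater than $\frac23$.

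Suppose that $\sigma$ and $\sigma+g$ are both regular. Some point has $c_n\in\Delta_n$ both before and after the translation, so $c$ is within $\eta_n$ of $0$. Hence no point enters or leaves $I_n$, and $(\sigma+g)^-=\sigma^-+g^-$. By downward induction, $(g_*\omega)(A_0)=\omega(A_0)$ whenever $g\in G$ and $\omega,g_*\omega\in Q$.

Since $\frac13<e^{-1}<\frac23$, the sets $Q_0:=Q\cap\{\omega(A_0)=0\}$ and $Q_1:=Q\setminus Q_0$ both have positive measure. We have $g_*Q_0\cap Q_1=\emptyset$ for all $g\in G$. By continuity, $\mu^*(T_*^kQ_0\cap Q_1)=0$ for all $k\in\mathbb Z$. So $T_*$ is not ergodic.

The proof of conservativeness in Lemma 6.1 works at every intensity. Hence $\kappa_e\le1$ and $\kappa_d=\infty$ in this example.

For the next two examples, call step $n$ *flat* if $\varphi_n\equiv J_n$. Put
$$r_j:=(j/J_n,0)\in G_n,\qquad\widehat r_j:=r_j\times(r_j)_*,\qquad Z_n:=\#\{1\le j<J_n\mid|\log\widehat r_j'|\le1\}.$$
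The sets $r_jA_{n-1}$, $1\le j<J_n$, are pairwise disjoint subsets of $A_n$.

**Lemma 6.3.** *Let the first $n-1$ steps be fixed, and let step $n$ be flat. If $J_n$ is large enough then, whatever $u_n$ and the later steps are,*
$$m\big(\{Z_n<n\}\cap(A_{n-1}\times X^*)\big)<2^{-n}.\tag{6-2}$$

*Proof.* Let $\sigma_j$ be the part of $\omega^{(n)}$ with $c_n\in I_n-j/J_n$. Forget the $h$-coordinates of step $n$ and rescale this arc to $[0,1)$. Then $\sigma_0,\dots,\sigma_{J_n-1}$ are independent Poisson configurations in $K_{n-1}\times[0,1)$. The intensity is $f_{n-1}(y)\theta(c)$ for $j=0$ and $1$ for $j\ne0$.

Put $\ell(\sigma):=\sum_{(y,c)\in\sigma}\log(f_{n-1}(y)\theta(c))$. Projecting and rescaling $x\in A_{n-1}$ in the same way, we obtain from (2-2) and (6-1) that
$$\log\widehat r_j'(x,\omega)=\ell(\sigma_j)-\ell(\sigma_0+\delta_x),\qquad j\ne0.$$
The distribution of $\sigma_0+\delta_x$ under $m|_{A_{n-1}\times X^*}$ is a finite measure that is absolutely continuous with respect to the law of $\sigma_1$. Neither measure depends on $J_n$. So for almost every value $v$ of $\ell(\sigma_0+\delta_x)$, the event $|\ell(\sigma_1)-v|\le1$ has positive probability. By the law of large numbers, $Z_n\to\infty$ in measure as $J_n\to\infty$. ∎

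**Example 6.4 ($T_*$ is of stable type $III_1$).** Take $u_n=0$, let all steps be flat, and choose $J_n$ satisfying (6-2). We verify $(\widetilde E)$.

Suppose that $C$ is an invariant set with $0<(m\otimes\rho)(C)<\infty$. Put $\widetilde m:=m\otimes e^{-t}dt$. Choose $k$ and $b$ such that $C_0:=C\cap(A_k\times X^*\times[-b,b])$ is not null. For $n>k$, the Maharam extensions of the maps $\widehat r_j$ preserve $\widetilde m$ and send $C_0$ to pairwise disjoint subsets of $C$. Hence
$$\widetilde m(C\cap\{|t|\le b+1\})\ge\int_{C_0}Z_n\,d\widetilde m\ge n\big(\widetilde m(C_0)-2^{1-n}be^b\big)\to\infty.$$
But the left side is finite, because $\rho$ and $e^{-t}dt$ are comparable on bounded intervals. This contradiction proves $(\widetilde E)$, so case 1 of Theorem A holds.

**Example 6.5 ($T_*$ is weakly mixing of type $III_0$).** We modify the flat steps so that the change is averaged out by the translations in $h$, while the value of the Radon–Nikodym cocycle records the translation in $c$.

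Suppose that $n-1$ steps have been made. The function $\varphi_n$ will satisfy $\int\varphi_n(c,h)\,dh=J_n$. So the distribution of the $c_n$-coordinates will be the same as for a flat step. Choose $J_n$ large enough for Lemma 6.3. Enlarging $J_n$ if necessary, choose $q_n\in\mathbb N$ and $\eta_n>0$ such that, with probability greater than $1-4^{-n}/2$, the configuration $\sigma=\omega^{(n)}$ satisfies:

- (a) $\sigma$ has at most $q_n$ points, and at least two of them have $c_n\notin I_n$;
- (b) the differences $c_n(x)-c_n(x')$, taken over ordered pairs of distinct points of $\sigma$, are pairwise more than $2\eta_n$ apart;
- (c) no point of $\sigma$ has $c_n$ within $\eta_n$ of $\{i/(3J_n)\mid0\le i\le3\}$.

Let $B_n$ be the set of $(x,\omega)\in A_n\times X^*$ for which two points of $(\omega+\delta_x)|_{A_n}$ have $c_n$-coordinates within $\eta_n$ of each other. Decreasing $\eta_n$, we may also assume that $m(B_n)<2^{-n}$.

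Cut $\mathbb T\setminus I_n$ into arcs $\Delta_1,\dots,\Delta_{u_n}$ of length less than $\eta_n$. Put
$$L_n:=2q_n(\|\log f_{n-1}\|_\infty+1)+2.$$
Let $\psi_i$ be a probability density on $\mathbb T$ that equals $e^{2^iL_n}$ on an arc $P_i$ of $\psi_i$-mass $1-4^{-n}/(2J_n)$ and is constant elsewhere. Define
$$\varphi_n(c,h):=J_n\psi_i(h_i)\quad\text{for }c\in\Delta_i.$$
Call $\sigma$ *regular* if it satisfies (a)–(c) and

- (d) every point of $\sigma$ whose last coordinate $(c,h)$ has $c\in\Delta_i$ also has $h_i\in P_i$.

Then $\omega^{(n)}$ is regular with probability greater than $1-4^{-n}$. So the set $Q$ of those $\omega$ for which all $\omega^{(n)}$, $n\ge1$, are regular has positive measure.

*Claim 1. $T_*$ is ergodic.*

Fix $n$. Let $\bar\mu$ be obtained from $\mu$ by replacing $\varphi_n$ with $J_n$ and keeping all other steps. Put $\bar m:=\bar\mu\otimes\bar\mu^*$, which is equivalent to $m$. Let $H_n:=\{0\}\times\mathbb T^{u_n}\subset G_n$.

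All coordinates of the particles of $\omega+\delta_x$, apart from the $h$-coordinates of step $n$, have the same joint distribution under $m$ and $\bar m$. Conditionally on them, these $h$-coordinates are independent, and under $\bar m$ they are uniform. Under $m$, on $(A_n\times X^*)\setminus B_n$, for each $i$ at most one particle has a non-uniform coordinate $h_i$. Adding a common uniformly distributed element of $H_n$ makes all these coordinates independent and uniform. So the $H_n$-average of $m$ equals $\bar m$ on $(A_n\times X^*)\setminus B_n$. Since $\bar m(B_n)=m(B_n)<2^{-n}$, we obtain
$$|m(C)-\bar m(C)|\le2^{-n}\quad\text{for every $H_n$-invariant }C\subset A_n\times X^*.\tag{6-3}$$

Suppose that $C$ is $\widehat T$-invariant and $0<m(C)<\infty$. Put $C_k:=C\cap(A_k\times X^*)$. Both $C_{n-1}$ and $C_n$ are $H_n$-invariant, and the sets $\widehat r_jC_{n-1}$ are pairwise disjoint subsets of $C_n$. Step $n$ of $\bar\mu$ is flat, so (6-2) holds for $\bar m$, with $Z_n$ computed from $\bar m$. Together with (6-3), this gives
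$$m(C)+2^{-n}\ge\bar m(C_n)\ge\sum_{j=1}^{J_n-1}\int_{C_{n-1}}\widehat r_j'\,d\bar m\ge\frac ne\big(m(C_{n-1})-2^{1-n}\big).$$
The right side tends to infinity with $n$, a contradiction. So $(E)$ holds, and Theorem B(i) proves the claim.

*Claim 2. If $g\in G$, $\omega\in Q$, $g_*\omega\in Q$ and $|\log(g_*)'(\omega)|\le2$, then $\log(g_*)'(\omega)=0$.*

Let $\sigma$ and $\sigma+g$ be regular configurations in $K_n$ with $|\Psi_n(\sigma+g)-\Psi_n(\sigma)|\le2$. By (b), each arc $\Delta_i$ contains the $c_n$-coordinate of at most one point. Let $O(\sigma)$ be the set of indices of the occupied arcs. By (d),
$$\Psi_n(\sigma)=\#\sigma\cdot\log J_n+\Psi_{n-1}(\sigma^-)+\sum_{\substack{x\in\sigma\\ c_n(x)\in I_n}}\log\theta(J_nc_n(x))+L_n\sum_{i\in O(\sigma)}2^i.\tag{6-4}$$
The first term is the same for $\sigma$ and $\sigma+g$. By (a), the sum of the two middle terms has modulus at most $L_n/2-1$. Distinct sets of indices give distinct even values of the last sum. Therefore $O(\sigma+g)=O(\sigma)$.

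By (a), we can pick $x_1,x_2\in\sigma$ lying over two different arcs. There are $x_1',x_2'\in\sigma$ such that $x_1'+g$ and $x_2'+g$ lie over the same two arcs, respectively. Then $c_n(x_1')-c_n(x_2')$ is within $2\eta_n$ of $c_n(x_1)-c_n(x_2)$. By (b), $x_1'=x_1$. Hence $c$ is within $\eta_n$ of $0$.

By (c), no point enters or leaves any third of $I_n$. So $(\sigma+g)^-=\sigma^-+g^-$, and (6-4) gives
$$\Psi_n(\sigma+g)-\Psi_n(\sigma)=\Psi_{n-1}(\sigma^-+g^-)-\Psi_{n-1}(\sigma^-).$$
Since $\Psi_0=0$, the claim follows from (6-1) by downward induction.

By Claim 2, the Maharam extension of $g_*$ sends $Q\times[0,\frac12]$ to a set disjoint from $Q\times[1,\frac32]$, for every $g\in G$. By continuity, the same holds mod 0 for every power of $T_*$. So $T_*$ is not of type $III_1$. By Claim 1 and the classification proved in §4, case 2 of Theorem A holds.

**Example 6.6 ($T_*$ is totally dissipative).** Let $T_0$ be an ergodic type $III_1$ transformation of a probability space $(B,\nu)$. Choose $r:B\to\mathbb N$ with $\nu(r\ge n)=n^{-5/2}$ for all $n\ge1$. Let $T$ be the tower over $T_0$ on $X:=\{(b,j)\mid0\le j<r(b)\}$. Give the level $j$ the density
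$$\big(1+\min(j,\ r(b)-1-j)\big)^2$$
with respect to $\nu$. Since $T$ induces $T_0$ on the bottom level, $T$ is ergodic of type $III_1$.

We have $\mu(X)=\infty$ because $\int r^3d\nu=\infty$. Next, $\|T'-1\|_1\le2\int r^2d\nu+2<\infty$. The density equals $1$ at both ends of each column, so $\int(T'-1)\,d\mu=0$. Thus $T\in\operatorname{Ker}\chi$.

If $r(b)\ge4n+1$ and $0\le j<n$, the square root of the density increases by $n$ from level $j$ to level $j+n$. Therefore
$$\|\sqrt{(T^n)'}-1\|_2^2\ge n^3(4n+1)^{-5/2}\ge5^{-5/2}\sqrt n.$$
By (F2), $T_*$ is totally dissipative.

All standard nonatomic infinite $\sigma$-finite measure spaces are isomorphic. So Examples 6.4, 6.5, 6.2 and 6.6 realize cases 1, 2, 3 and 4 on the given space. This completes the proofs of Theorems A and D.

## References

[Aa] J. Aaronson, *An introduction to infinite ergodic theory*, Amer. Math. Soc., 1997.

[ArIsMa] Y. Arano, Y. Isono, A. Marrakchi, *Ergodic theory of affine isometric actions on Hilbert spaces*, Geom. Funct. Anal. 31 (2021).

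[Be] T. Berendschot, *Phase transitions for nonsingular Bernoulli actions*, arXiv:2210.05500.

[BeVa] T. Berendschot, S. Vaes, *Bernoulli actions of type $III_0$ with prescribed associated flow*, arXiv:2106.02471.

[BjKoVa] M. Björklund, Z. Kosloff, S. Vaes, *Ergodicity and type of nonsingular Bernoulli actions*, arXiv:1901.05723.

[Da] A. I. Danilenko, *Krieger's type for ergodic nonsingular Poisson actions of non-(T) locally compact groups*, arXiv:2105.06164.

[DaKo] A. I. Danilenko, Z. Kosloff, *Krieger's type of nonsingular Poisson suspensions and IDPFT systems*, arXiv:2010.00405.

[DaKoRo1] A. I. Danilenko, Z. Kosloff, E. Roy, *Nonsingular Poisson suspensions*, arXiv:2002.02207.

[DaKoRo2] A. I. Danilenko, Z. Kosloff, E. Roy, *Generic nonsingular Poisson suspension is of type $III_1$*, arXiv:2002.05094.

[DaSi] A. I. Danilenko, C. E. Silva, *Ergodic theory: nonsingular transformations*, arXiv:0803.2424.

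[Ko] Z. Kosloff, *Proving ergodicity via divergence of ergodic sums*, arXiv:1802.07780.

[Kr] U. Krengel, *Ergodic theorems*, de Gruyter, 1985.

[LaPe] G. Last, M. Penrose, *Lectures on the Poisson process*, Cambridge Univ. Press, 2017.

[MaVa] A. Marrakchi, S. Vaes, *Nonsingular Gaussian actions: beyond the mixing case*, arXiv:2006.07238.

[Me] T. Meyerovitch, *Ergodicity of Poisson products and applications*, Ann. Probab. 41 (2013).
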